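\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=32mm]{geometry}
\renewcommand{\baselinestretch}{1.15}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\pich}{\pi_{\mathrm{ch}}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{Nonrepetitive List Colouring of Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \emph{nonrepetitively $k$-choosable} if, whenever each vertex has a list of $k$ colours, a colour can be picked from each list so that no path reads the same sequence of colours twice in a row. We prove that every graph has a nonrepetitively $4$-choosable subdivision. The least list size known before was $5$. For maximum degree $\Delta$, any subdivision with at least $c\Delta^{80}$ division vertices per edge will do, where $c$ is a constant. The proof uses Rosenfeld's recent theorem that paths are nonrepetitively $3$-choosable. We show that $4$ is optimal, by giving a tree with no nonrepetitively $3$-choosable subdivision. We also show that, for any fixed list size, the number of division vertices needed per edge is not bounded by a function of the nonrepetitive chromatic number, or even of the nonrepetitive choice number. These results answer two questions of Dujmovi\'c, Joret, Kozik and Wood.
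\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Graphs are simple and undirected, and are finite except in one proof. We write $[n]$ for $\{1,\dots,n\}$, and $[m,n]$ for $\{m,\dots,n\}$. A \emph{square} of \emph{period} $t\geq1$ is a word $y_1\dots y_{2t}$ with $y_i=y_{t+i}$ for all $i\in[t]$. A word is \emph{square-free} if no block of consecutive letters in it is a square. In a vertex-coloured graph, a \emph{repetition} of period $t$ is a path $v_1,\dots,v_{2t}$ whose colours form a square. The vertices $v_i$ and $v_{t+i}$ are then \emph{partners}. A colouring with no repetition is \emph{nonrepetitive}, and $\pi(G)$ is the least number of colours in such a colouring of $G$.

A graph $G$ is \emph{nonrepetitively $k$-choosable} if, for every assignment of a list of $k$ colours to each vertex, there is a nonrepetitive colouring in which each vertex takes a colour from its list. Let $\pich(G)$ be the least such $k$. Neither $\pi$ nor $\pich$ increases on passing to a subgraph, and taking all lists equal shows that
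\begin{equation}\label{eq:Compare}
\pi(G)\leq\pich(G).
\end{equation}
A \emph{subdivision} of $G$ is obtained by replacing the edges of $G$ by internally disjoint paths. The internal vertices of these paths are \emph{division} vertices, and the vertices of $G$ are \emph{original}.

The subject goes back to Thue \cite{Thue}, who showed that $\pi(P)\leq3$ for every path $P$. Alon, Grytczuk, Ha{\l}uszczak and Riordan \cite{AGHR} took it up for general graphs; see \cite{Wood} for a survey. Grytczuk, Przyby{\l}o and Zhu \cite{GPZ} proved that $\pich(P)\leq4$ (see also \cite{GKM}), and in a recent preprint Rosenfeld \cite{Rosenfeld} removed the extra colour:
\begin{equation}\label{eq:Path}
\pich(P)\leq3\quad\text{for every path }P.
\end{equation}
On the other hand, Fiorenzi, Ochem, Ossona de Mendez and Zhu \cite{FOOZ} showed that $\pich$ is unbounded on trees. Upper bounds for trees are given in \cite{KM,GJKM}.

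Without lists, subdivisions are well understood. Grytczuk \cite{Grytczuk} showed that every graph has a subdivision $H$ with $\pi(H)\leq5$. Bar\'at and Wood \cite{BW} and Marx and Schaefer \cite{MS} lowered this to $4$, and Pezarski and Zmarz \cite{PZ} reached the optimal value $3$. For a bounded number of colours, $O(\log\pi(G))$ division vertices per edge suffice \cite{Wood}, and $\Omega(\log n)$ are needed on some edge of $K_n$ \cite{NOW}.

With lists, the best result known is that of Dujmovi\'c, Joret, Kozik and Wood \cite{DJKW}: every graph of maximum degree $\Delta$ has a subdivision $H$, with $O(\log\Delta)$ division vertices per edge, such that
\begin{equation}\label{eq:Five}
\pich(H)\leq5.
\end{equation}
They asked the following two questions, both of which we settle.

\begin{open}[\cite{DJKW}]\label{open:Size}
Does every graph have a subdivision $H$ with $\pich(H)\leq4$, or even with $\pich(H)\leq3$?
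\end{open}

\begin{open}[\cite{DJKW}]\label{open:Length}
Are there a constant $k$ and a function $f$ such that every graph $G$ has a subdivision $H$ with $\pich(H)\leq k$ and at most $f(\pi(G))$ division vertices per edge?
\end{open}

Our proofs may be compared with the argument of Bar\'at and Wood \cite{BW}. They subdivide so that each original vertex is alone on its level, and they let the colours record the levels. A repetition must then turn round at an original vertex. The partner of that vertex is a division vertex, where a path cannot turn. So their proof gives each original vertex a position that nothing else can imitate. With lists, the levels can no longer be recorded. Our lower bounds show that lists can force a straight path to imitate a turning one. Our upper bound prevents this by giving each end of each edge a \emph{marker}. This is a single recoloured vertex, whose position is chosen at random.

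In Section~\ref{sec:Three} we give a tree with no nonrepetitively $3$-choosable subdivision.

In Section~\ref{sec:Long} we prove that every sufficiently long subdivision of every graph is nonrepetitively $4$-choosable. Together these results answer Open Problem~\ref{open:Size}. This is the only place where \eqref{eq:Path} is needed, and we use nothing from \cite{Rosenfeld} beyond that statement.

In Section~\ref{sec:Short} we answer Open Problem~\ref{open:Length} in the negative, even for trees and with $\pich(G)$ in place of $\pi(G)$.

\section{Are Lists of Size Three Enough?}\label{sec:Three}

By \eqref{eq:Path}, Thue's theorem survives the passage to lists. We show that the theorem of Pezarski and Zmarz does not. As in \cite{FOOZ}, we attach many branches, with all possible lists, to one vertex.

\begin{theorem}\label{thm:Spider}
There is a tree $S$ such that $\pich(H)\geq4$ for every subdivision $H$ of $S$.
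\end{theorem}

\begin{proof}
The tree $S$ consists of a root $r$ and some disjoint \emph{legs}. Each leg is a path on four vertices whose first vertex is adjacent to $r$. Every subdivision of $S$ contains a copy of $S$, so it suffices to show that $\pich(S)\geq4$.

Let $U$ be a set of eight colours, and let $c_1,c_2,c_3$ be three other colours. Give $r$ the list $\{c_1,c_2,c_3\}$. For each $i\in[3]$ and each sequence $(A_1,A_2,A_3,A_4)$ of $2$-element subsets of $U$, take $82$ legs in which the $j$-th vertex has the list $A_j\cup\{c_i\}$.

Suppose that $S$ has a nonrepetitive colouring from these lists. Say $r$ has colour $c=c_i$, and consider only the legs made for $i$. A leg can be coloured in at most $81$ ways. So for each sequence $(A_1,A_2,A_3,A_4)$ we can fix two of its legs that carry the same word $y_1y_2y_3y_4$. Clearly $y_1\neq c$. Also $y_2\neq c$, as otherwise a path that passes through $r$ from one of the two legs to the other reads $y_1\,c\,y_1\,c$.

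First take $A_1=A_2=A_3=A_4=\{a,b\}$. Name the two colours so that $y_1y_2=ab$, and write $a\to b$. This defines a tournament on $U$. If $y_3=a$, then $y_4$ is neither $a$ nor $b$. So $y_4=c$, and the two legs give the repetition $abac\,abac$. Hence $y_3=c$. It follows that no leg begins with $ba$, since such a leg would give the repetition $abc\,abc$. Thus, whenever a leg begins with two distinct colours $y_1,y_2\in U$, we have $y_1\to y_2$.

A tournament on eight vertices contains a transitive tournament on four vertices. So there are disjoint pairs $A_1,A_2\subseteq U$ such that all arcs between them go from $A_2$ to $A_1$. For a sequence starting with $A_1,A_2$, the fixed word has $y_1\in A_1$ and $y_2\in A_2$, and hence $y_1\to y_2$. This is a contradiction.
\end{proof}

\section{Long Subdivisions}\label{sec:Long}

In this section we show that long subdivisions need at most one more colour per list than paths do.

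\begin{theorem}\label{thm:Transfer}
There is a constant $c$ with the following property. Let $k\in\{3,4\}$, and assume that every path is nonrepetitively $k$-choosable. Let $\Delta\geq2$, let $G$ be a graph of maximum degree at most $\Delta$, and let $H$ be a subdivision of $G$ with at least $c\Delta^{80}$ division vertices per edge. Then $\pich(H)\leq k+1$.
\end{theorem}

By \eqref{eq:Path} we may take $k=3$. With Theorem~\ref{thm:Spider}, this gives our main result.

\begin{corollary}\label{cor:Four}
Every graph has a subdivision $H$ with $\pich(H)\leq4$, and $4$ cannot be replaced by a smaller number.
\end{corollary}

The natural use of the extra colour, familiar from \cite{DJKW}, is to delete the colour of each original vertex from the lists near it. This leaves $k$ colours per list, which is just enough to colour the edges. It leaves no freedom for avoiding long repetitions through original vertices. We recover some freedom by recolouring single vertices afterwards.

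Three lemmas are needed. The first shows that the deletions can be arranged so that many vertices have a spare colour that is not used nearby.

\begin{lemma}\label{lem:Spare}
Let $k\leq4$ and $M$ be positive integers, and put $\rho_0:=405M^3$ and $R:=72M\rho_0$. Let $L_1,\dots,L_{3R}$ be sets of $k+1$ colours, and let $a$ be a colour. Then there are
\begin{itemize}
\item sets $L_i'\subseteq L_i\setminus\{a\}$ with $|L_i'|\geq k$, for $i\in[3R]$,
\item an interval $J\subseteq[R+1,2R]$ of size $\rho$, where $\rho\in\{\rho_0,R/4\}$, and
\item a set $X\subseteq J$ of size $M$, and a colour $z_x\in L_x$ for each $x\in X$,
\end{itemize}
such that $z_x\notin L_i'$ whenever $x\in X$ and $|i-x|\leq4\rho$.
\end{lemma}

\begin{proof}
Start by deleting $a$ from every set that contains it. Let $J_0:=[R+1,R+R/4]$, so that $|J_0|=18M\rho_0$. If $a\in L_i$ for at least $M$ indices $i\in J_0$, then take $J:=J_0$, let $X$ consist of $M$ such indices, and put $z_x:=a$.

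Otherwise, split $J_0$ into $M$ intervals of size $18\rho_0$. In one of them no set $L_i$ contains $a$. That interval contains $17$ consecutive blocks $B_1,\dots,B_{17}$ of size $\rho:=\rho_0$, and we may still delete one colour from each set in these blocks.

Suppose that some colour $z$ lies in at least $M$ sets of one block $B_s$ with $5\leq s\leq13$. Then take $J:=B_s$, let $X$ consist of $M$ indices $x\in B_s$ with $z\in L_x$, put $z_x:=z$, and delete $z$ throughout the $17$ blocks.

In the remaining case, put $J:=B_9$ and $I:=B_5\cup\dots\cup B_{13}$. For a colour $z$, let $D(z):=\{i\in I:z\in L_i\}$. Then $|D(z)|<9M$ for every $z$. We choose indices $x\in J$ and colours $z_x\in L_x$ one at a time, keeping the sets $D(z_x)$ pairwise disjoint. After fewer than $M$ choices, their union has fewer than $9M^2$ indices. The sets $L_i$ at those indices contain fewer than $45M^2$ colours, and these colours occur at fewer than $405M^3=|J|$ indices of $I$. So some $x\in J$ has none of these colours in $L_x$, and any $z_x\in L_x$ extends the choice. After $M$ choices, delete each $z_x$ from the sets indexed by $D(z_x)$. Every index within $4\rho$ of $J$ lies in $I$, so the required property holds.
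\end{proof}

The second lemma shows that there are few places where changing one letter can create a long square.

\begin{lemma}\label{lem:Dangerous}
Let $\lambda\geq1$ and $\tau\geq4\lambda$ be integers. Let $y=y_1\dots y_n$ be a word, and let $J$ be an interval of at most $\lambda$ positions. Let $Q^-$ and $Q^+$ be the intervals of $\lambda$ positions immediately before and after $J$. Assume that both lie in $[n]$, and that $y$ is square-free on each of them. Call $x\in J$ \emph{dangerous} if $y_x$ can be replaced by a different letter so that position $x$ lies in a square with period in $[4\lambda,\tau]$. Then at most $9\tau/\lambda$ positions are dangerous.
\end{lemma}

\begin{proof}
Let $x$ be dangerous, and consider a square of period $t$ that shows this. The half containing $x$ has at least $4\lambda$ positions, so it has at least $2\lambda$ positions on one side of $x$. Hence it contains some $Q\in\{Q^-,Q^+\}$, together with all positions between $Q$ and $x$.

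Let $s\in\{t,-t\}$ be the shift that takes this half to the other half. Only position $x$ was changed. So $y_i=y_{i+s}$ for every $i$ in $Q$ and every $i$ strictly between $Q$ and $x$, whereas $y_x\neq y_{x+s}$. Thus the word on $Q$ occurs again at shift $s$, and $x$ is the first position with $y_x\neq y_{x+s}$ that we meet on moving from $Q$ into $J$. In particular, the pair $(Q,s)$ determines $x$.

If a word of length $\lambda$ occurs at two shifts that differ by $d\in[1,\lambda/2]$, then it has period $d$, and so begins with a square. Hence, for each $Q$, at most $4\tau/\lambda+1$ shifts in $[-\tau,\tau]$ are possible. The number of dangerous positions is therefore at most $8\tau/\lambda+2\leq9\tau/\lambda$.
\end{proof}

The third lemma is a standard form of the Lov\'asz Local Lemma. It follows from the general form by giving the event $E$ the weight $2^{|\var(E)|}\,\Prob(E)$.

\begin{lemma}[\cite{EL}]\label{lem:LLL}
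Consider finitely many independent random variables, and finitely many events $E$, each determined by a nonempty set $\var(E)$ of these variables. Suppose that for every variable $\xi$,
\[
\sum_{E\,:\,\xi\in\var(E)}2^{|\var(E)|}\,\Prob(E)\;\leq\;\tfrac12 .
\]
Then with positive probability none of the events occurs.
\end{lemma}

The proof of Theorem~\ref{thm:Transfer} has two stages, like the argument for bounded degree in \cite[Section~2]{BW}. A fixed colouring deals with the short repetitions, and a random modification of it deals with the long ones.

\begin{proof}[Proof of Theorem~\ref{thm:Transfer}]
Put $C:=10^{12}$ and $M:=(64C\Delta)^{20}$. Let $R=29160M^4$ be as in Lemma~\ref{lem:Spare}, and choose the constant $c$ so that $8R\leq c\Delta^{80}$. Each edge of $G$ is replaced in $H$ by a path of length at least $8R$. Cut this path into paths with lengths in $[8R,16R-1]$, and regard the cut points as original vertices. The maximum degree is still at most $\Delta$. So we may assume that every edge of $G$ is replaced by a path with length in $[8R,16R-1]$. Fix a list of $k+1$ colours for each vertex of $H$.

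\medskip\noindent\emph{The fixed colouring.}
Give each original vertex $v$ any colour $\phi(v)$ from its list. For each edge $e$ of $G$ at $v$, the $3R$ division vertices of $e$ that come first from $v$ form an \emph{arm} at $v$. Distinct arms are disjoint. Number the vertices of each arm starting from $v$, and apply Lemma~\ref{lem:Spare} to their lists with $a=\phi(v)$. All the reduced lists have at least $k$ colours. So we can extend $\phi$, using the reduced lists, in such a way that the path of division vertices of each edge is coloured nonrepetitively.

Consider one arm, with $J$, $\rho$, $X$ and $z_x$ as in Lemma~\ref{lem:Spare}. Note that $z_x\neq\phi(x)$ for $x\in X$. Suppose that recolouring a single vertex $x\in X$ with $z_x$ creates a repetition of period $t\leq R$ among the division vertices of this edge. This repetition contains $x$, and the partner of $x$ has colour $z_x$. So $t>4\rho$. Thus $t\in[4\lambda,8\lambda]$ for some $\lambda=2^i\rho\leq R/4$ with $i\geq0$. Since $R/(4\rho)\leq18M$, there are at most $1+\log_2(18M)$ such values of $\lambda$. Applying Lemma~\ref{lem:Dangerous} with $\tau=8\lambda$ to each of them shows that the number of such $x$ is at most
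\[
72\bigl(1+\log_2(18M)\bigr)\;\leq\;M/2 .
\]
Choose $M/2$ of the other vertices of $X$, and call them the \emph{candidates} of the arm.

\medskip\noindent\emph{The markers.}
In each arm, independently, choose a uniformly random candidate $x$. Call it the \emph{marker} of the arm, and recolour it with $z_x$. Let $\psi$ be the resulting colouring. It respects the original lists. We claim that, for every choice of markers,
\begin{equation}\label{eq:Marker}
\text{every repetition under $\psi$ has period greater than $R$ and contains a marker.}
\end{equation}

Let $P$ be a repetition of period $t$. First suppose that $P$ contains an original vertex $v$. The subpath from $v$ to its partner starts along an arm $A$ at $v$. The only vertex of $A$ that can have the colour of $v$ is the marker, which is more than $R$ steps from $v$. So either the partner of $v$ is this marker, or $t>3R$ and $P$ contains all of $A$. In both cases \eqref{eq:Marker} holds.

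Now suppose that $P$ consists of division vertices of one edge. Since $\phi$ is nonrepetitive there, $P$ contains a marker. The two markers of the edge are at least $4R$ steps apart. If $t\leq R$, then $P$ contains only one of them, contrary to the choice of candidates. This proves \eqref{eq:Marker}.

\medskip\noindent\emph{The bad events.}
Let $W$ be a walk in $G$ with $j\geq1$ edges, and let $\widehat W$ be the corresponding walk in $H$. It has at most $16jR$ vertices. Let $E_W$ be the event that some repetition under $\psi$ is a subwalk of $\widehat W$ whose first edge comes from the first edge of $W$, and whose last edge comes from the last edge of $W$. Division vertices have degree $2$, so every repetition in $H$ arises in this way for some $W$ with $j\leq|E(G)|+1$. We consider only such walks. The event $E_W$ is determined by the markers of at most $2j$ arms. We bound its probability in two ways.

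For the first bound, note that $\widehat W$ makes $2j$ passages through arms. By \eqref{eq:Marker}, if $E_W$ occurs, then the repetition contains the marker in one of these passages. Fix a passage through an arm $A$, and condition on the markers of all other arms. Let $y$ be the word read along $\widehat W$ when those markers are in place and $A$ is coloured by $\phi$. Apply Lemma~\ref{lem:Dangerous} to $y$ and to the interval $J$ of this passage, with $\lambda=R/4$ and $\tau=8jR$. The intervals $Q^-$ and $Q^+$ lie in $A$, so $y$ is square-free on them. A repetition is a path, so it visits the marker of $A$ at most once. Hence, if it contains the marker in this passage, then that position is dangerous. At most $288j$ positions are dangerous, so
\begin{equation}\label{eq:First}
\Prob(E_W)\;\leq\;2j\cdot\frac{288j}{M/2}\;=\;\frac{1152j^2}{M}.
\end{equation}

For the second bound, let $j\geq3$. There are at most $(16R)^2$ choices for the subwalk. Fix one that is a path $P$ with an even number of vertices. Then $P$ contains the $2(j-2)$ arms of the inner edges of $W$. At most one of these meets both halves of $P$, so one half contains $j-2$ whole arms. Condition on the markers of all other arms. This fixes the colours on the other half of $P$. Different markers give different colourings of an arm. So each of the $j-2$ arms has at most one marker for which $P$ can be a repetition, and
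\begin{equation}\label{eq:Second}
\Prob(E_W)\;\leq\;(16R)^2\,(2/M)^{j-2}\;\leq\;C\,2^jM^{10-j}.
\end{equation}
Using \eqref{eq:First} for $j\leq20$ and \eqref{eq:Second} for $j>20$, we get $\Prob(E_W)\leq C\,2^jM^{-j/20}$ for all $j$.

At most $2j\Delta^{j-1}\leq(2\Delta)^j$ walks with $j$ edges use a given edge of $G$. So for the marker of any one arm, the sum in Lemma~\ref{lem:LLL} is at most
\[
\sum_{j\geq1}(2\Delta)^j\,4^j\,C\,2^jM^{-j/20}
\;=\;C\sum_{j\geq1}(4C)^{-j}\;\leq\;\tfrac13 .
\]
Hence the markers can be chosen so that no event $E_W$ occurs. For this choice, $\psi$ is nonrepetitive.
\end{proof}

We have not tried to optimise the exponent $80$. Our subdivisions are much longer than those in \eqref{eq:Five}, and we do not know whether this is necessary.

\begin{open}
Does every graph of maximum degree $\Delta$ have a nonrepetitively $4$-choosable subdivision with $O(\log\Delta)$ division vertices per edge?
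\end{open}

\section{Short Subdivisions}\label{sec:Short}

The number of division vertices in Theorem~\ref{thm:Transfer} grows with the maximum degree. We now show that some such growth is unavoidable, even for trees of bounded height. The following theorem extends the result of \cite{FOOZ} that $\pich$ is unbounded on trees.

\begin{theorem}\label{thm:Short}
For all integers $s\geq1$ and $d\geq0$, there is a tree $T$ with $\pich(T)\leq s+1$ such that every subdivision $H$ of $T$ with at most $d$ division vertices per edge has $\pich(H)\geq s+1$.
\end{theorem}

For $N\in\N\cup\{\infty\}$, let $T_N$ be the rooted tree of height $s$ in which every vertex at depth less than $s$ has $N$ children. Here $\infty$ means countably many. For $\mathbf d=(d_1,\dots,d_s)$, let $T_N(\mathbf d)$ be obtained from $T_N$ by placing $d_i$ division vertices on each edge between depths $i-1$ and $i$. We first treat infinite branching.

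\begin{lemma}\label{lem:Infinite}
For every $\mathbf d$, there are lists of size $s$ from which $T_\infty(\mathbf d)$ has no nonrepetitive colouring.
\end{lemma}

\begin{proof}
The colours are the positive integers. Give the root any list. Let $v$ be an original vertex that is not a leaf. A \emph{segment} at $v$ consists of the division vertices on an edge from $v$ to a child, followed by that child. Divide the segments at $v$ into infinitely many \emph{left} ones and infinitely many \emph{right} ones. There are only countably many possible sequences of lists for a segment. Assign the lists so that each sequence appears on a left segment and on a right segment at $v$.

Suppose that $\phi$ is a nonrepetitive colouring from these lists. We construct original vertices $v_1,\dots,v_s$, where $v_1$ is the root and $v_{i+1}$ ends a right segment at $v_i$. Whatever choices are made, the distance $n_i$ from $v_i$ to $v_s$ is determined by $\mathbf d$. We also maintain an infinite set $U$ of colours, starting with $U:=\N\setminus\{\phi(v_1)\}$.

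Suppose that $v_i$ has been chosen, where $i<s$. Call a word of length $n_i$ \emph{present} if it is read along a descending path that starts with the first vertex of a left segment at $v_i$. For any sets $A_1,\dots,A_{n_i}$ of $s$ colours, some such path has exactly these lists. So some word in $A_1\times\dots\times A_{n_i}$ is present.

Label each $n_i$-element subset of $U$ by the set of relative orders in which its elements form a present word. By Ramsey's theorem, there is an infinite set $U_i\subseteq U$ whose $n_i$-element subsets all have the same label. Any prescribed relative order can be forced by taking $A_1,\dots,A_{n_i}$ to be disjoint blocks of $U_i$ arranged in that order. So the common label contains every relative order. That is,
\begin{equation}\label{eq:Present}
\text{every word of $n_i$ distinct letters from $U_i$ is present at $v_i$.}
\end{equation}
Choose a right segment at $v_i$ whose lists are pairwise disjoint subsets of $U_i$, and let $v_{i+1}$ be its last vertex. Replace $U$ by $U_i$ with these lists removed, and continue.

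When the construction ends, the colours on the path from $v_1$ to $v_s$ are distinct. For each $i<s$, the colours on the part of this path below $v_i$ lie in $U_i$. Some segment at $v_s$ starts with a vertex $x$ whose list is $\{\phi(v_1),\dots,\phi(v_s)\}$. Say $\phi(x)=\phi(v_i)$. Since $x$ is adjacent to $v_s$, we have $i<s$.

Let $u$ be the word read from the vertex after $v_i$ down to $v_s$. By \eqref{eq:Present}, the reverse of $u$ is read along a descending path $Q$ that starts in a left segment at $v_i$. Go up $Q$, turn at $v_i$, and go down through $v_s$ to $x$. This path reads $u\,\phi(v_i)\,u\,\phi(v_i)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Short}]
By Lemma~\ref{lem:Infinite} and compactness, for each $\mathbf d$ some finite subtree of $T_\infty(\mathbf d)$ is not nonrepetitively $s$-choosable. So there is a finite $N$ such that $\pich(T_N(\mathbf d))\geq s+1$ for every $\mathbf d\in[0,d]^s$. Let $T:=T_{N'}$, where $N':=N(d+1)^s$.

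Given lists of size $s+1$, colour $T$ from the root down so that each vertex differs from all its ancestors. In any path, the vertex nearest the root then has a colour that appears nowhere else on the path. Hence $\pich(T)\leq s+1$.

Let $H$ be a subdivision of $T$ with at most $d$ division vertices per edge. Work up from the leaves. At each original vertex that is not a leaf, keep $N$ children that agree in the number of division vertices on the edge to their parent, and in the sequence of such numbers already fixed below them. There are at most $(d+1)^s$ possibilities, so this can be done. Thus $H$ contains some $T_N(\mathbf d)$, and $\pich(H)\geq s+1$.
\end{proof}

Now let a constant $k$ and a function $f$ be given. Apply Theorem~\ref{thm:Short} with $s=k$ and with $d$ at least as large as $f(1),\dots,f(k+1)$. By \eqref{eq:Compare}, the resulting tree has $\pi(T)\leq\pich(T)\leq k+1$. This gives the answer to Open Problem~\ref{open:Length}.

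\begin{corollary}
There are no constant $k$ and function $f$ such that every tree $T$ has a nonrepetitively $k$-choosable subdivision with at most $f(\pi(T))$ division vertices per edge. The same holds with $\pich(T)$ in place of $\pi(T)$.
\end{corollary}

Both of our lower bounds use vertices of large degree. So the following question remains.

\begin{open}
Does every graph of maximum degree $3$ have a nonrepetitively $3$-choosable subdivision?
\end{open}

\end{document}
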